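\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\DeclareRobustCommand{\qbinom}{\genfrac[]{0pt}{}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Little $q$-Legendre polynomials and a sharper measure of
irrationality for the $q$-harmonic series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an integer with $|p|\geq 2$. The $q$-harmonic series
$h_p(1)=\sum_{k\geq 1}1/(p^k-1)$ is irrational by work of Erd\H{o}s and Borwein.
Bundschuh and V\"a\"an\"anen bounded its measure of irrationality by
$2.50828\ldots$, Van Assche obtained the same bound with little $q$-Legendre
polynomials, and in 2004 Zudilin lowered it to $2.46497\ldots$.
We prove the bound $2.46177\ldots$. We regard the recurrence for the little
$q$-Legendre approximants as a $q$-difference system in the variable $y=q^N$,
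where $q=1/p$, and apply Pad\'e approximation a second time in this variable.
This leads to a determinant which is small, has a controlled denominator,
and does not vanish at a given rational approximant.
The expected value $2$ of the measure is not reached.
\end{abstract}

\section{Introduction}

Among the $q$-analogs of classical constants, one of the simplest is the
Lambert series
\begin{equation}  \label{eq:hp1}
  h_p(1) = \sum_{k=1}^\infty \frac{1}{p^k-1}
         = \sum_{k=1}^\infty \frac{q^k}{1-q^k}, \qquad q=\frac1p,\quad |p|>1,
\end{equation}
which extends the harmonic series. For $p=2$ it is the Erd\H{o}s--Borwein constant.
Erd\H{o}s \cite{erdos} established its irrationality for integers $p\geq 2$, and
Borwein \cite{bor1} \cite{bor2} gave proofs by Pad\'e approximation which cover
all integers with $|p|\geq 2$. The measure of irrationality $r(x)$ of an irrational number
$x$ is the infimum of the real numbers $r$ for which $|x-a/b|<b^{-r}$ has only finitely many
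solutions in integers $a$ and $b\geq 1$. One always has $r(x)\geq 2$, and equality is expected
for $x=h_p(1)$.

Bundschuh and V\"a\"an\"anen \cite{BV} proved that
\[  r(h_p(1)) \leq \frac{2\pi^2}{\pi^2-2} = 2.50828\ldots \]
Amdeberhan and Zeilberger \cite{WZ} gave an irrationality proof based on a
recurrence of Ap\'ery type. Van Assche \cite{wva} identified the denominators of their
approximants as values of little $q$-Legendre polynomials, and used these polynomials to recover
the bound $2\pi^2/(\pi^2-2)$. Zudilin improved this to $2.49846\ldots$ in \cite{Z1} and
then, using a permutation group generated by Heine's transformation, to
\begin{equation}  \label{eq:zud}
   r(h_p(1)) \leq 2.46497868\ldots
\end{equation}
in \cite{Z3}. As far as we know this is the best bound proved so
far.\footnote{The short announcement \cite{Z2} of the group method gives a smaller value.
The later, detailed account \cite{Z3} of that method arrives at (\ref{eq:zud}).}
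For the related $q$-logarithms we refer to \cite{MVZ}, and for recent
generalizations of the recurrence in \cite{WZ} to \cite{KY}.

In this paper we prove (Theorem \ref{thm1}) that for every integer $p$ with $|p|\geq 2$
\[  r(h_p(1)) \leq \frac{9794250\,\pi^2}{4833544\,\pi^2-8438625} = 2.46177\ldots \]
The proofs mentioned above compare a rational number with one explicit approximant
at a time. We use many consecutive approximants at once. Their recurrence depends on the index $N$
only through $y=q^N$, and its small solution is the restriction to these points of an analytic
function of $y$. A Pad\'e condition for this function at $y=0$ raises the order of approximation
without bringing in new cyclotomic denominators. Further interpolation conditions at
$y=q,q^2,\ldots,q^J$ remove some of the denominators already present, and play the role of the group in
\cite{Z3}. We have no explicit solution of this second approximation problem,
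so we estimate its determinant. An important point is that every solution of the
recurrence is, after normalization, a power series in $1/y$ when expanded in powers of $p$.
This supplies a large power of $p$ dividing the determinant.

Several of the tools are classical. Determinants were applied to values of $q$-series by
B\'ezivin \cite{Be}, their cyclotomic factors were exploited in \cite{KRVZ}, and
Zudilin \cite{Z4} used Hankel determinants for the generalized $q$-logarithm.
Our determinant is an interpolation determinant in the sense of Laurent \cite{La}, and the proof
that it does not vanish follows the pattern of Shidlovskii's lemma \cite{Sh}.

\section{Little $q$-Legendre polynomials and a $q$-difference system}

We use the standard notation $(a;q)_n$ and $\qbinom{n}{k}_p$ of \cite{GR}.
In this section $q$ is a variable with $0<|q|<1$. We put $p=1/q$, $h=h_p(1)$,
$\mathcal{R}=\mathbb{Z}[p,q]$, and
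\[  d_N(p)=\prod_{k=1}^N \Phi_k(p), \]
where $\Phi_k$ is the $k$th cyclotomic polynomial. The little $q$-Legendre
polynomials are \cite[\S 2]{wva}
\[  P_n(x|q) = \sum_{k=0}^n \qbinom{n}{k}_p \qbinom{n+k}{k}_p
    p^{-kn+k(k-1)/2} (-x)^k. \]
For $|y|<1$ define the analytic functions
\begin{align*}
  f(y) &= \sum_{t=0}^\infty y^t\,
      \frac{(q^{t+1};q)_\infty (y^2q^t;q)_\infty}{(yq^t;q)_\infty^2}, \\
  g(y) &= (1-y)\sum_{t=0}^\infty y^t\,
      \frac{(q^{t+1};q)_\infty (y^2q^{t+1};q)_\infty}{(yq^{t+1};q)_\infty^2},
\end{align*}
and put
\[  \psi(y)=\begin{pmatrix} f(y) \\ y\,(f(y)+g(y)) \end{pmatrix}, \quad
  M(y)=\begin{pmatrix}
   1+2y-3qy^2-4qy^3+qy^4 & qy^2(1+2y) \\
   y(2+y-6qy^2) & qy^3(2+y)
  \end{pmatrix}. \]
Direct computation gives
\begin{equation}  \label{eq:M}
  \det M(y)=q^2y^6(1-y)^2, \quad
  M(0)=\begin{pmatrix}1&0\\0&0\end{pmatrix}, \quad
  M(1)=3\begin{pmatrix}1-2q&q\\1-2q&q\end{pmatrix},
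\end{equation}
and
\begin{equation}  \label{eq:Minf}
  M(y)=qy^4\widehat{M}(1/y), \qquad \widehat{M}(0)=I,
\end{equation}
where $\widehat{M}(\eta)$ has entries in $\mathbb{Z}[p,\eta]$.
The next lemma comes from contiguous relations for Heine's ${}_2\phi_1$ series.
It is a matrix form of the recurrence in \cite{WZ}, and we verify it directly.

\begin{lemma}  \label{lm:system}
For $|y|<1$ we have $(1-y)\psi(y)=M(y)\psi(qy)$.
\end{lemma}
\textbf{Proof:}
Write $x=q^t$ and $W_t=y^t(qx;q)_\infty(q^2y^2x;q)_\infty/(qyx;q)_\infty^2$. Then,
with all sums over $t\geq 0$,
\begin{align*}
 f(y)&=\sum W_t\frac{(1-y^2x)(1-qy^2x)}{(1-yx)^2}, & f(qy)&=\sum W_t\,x, \\
 g(y)&=(1-y)\sum W_t\,(1-qy^2x), &
 g(qy)&=(1-qy)\sum W_t\frac{x(1-qyx)^2}{1-q^2y^2x}.
\end{align*}
Since $(1-qx)(1-q^2y^2x)W_{t+1}=y(1-qyx)^2W_t$, the sum
\[  \sum W_t\left[(1-x)(1-qy^2x)H(x)-y(1-qyx)^2H(qx)\right] \]
telescopes to $0$ for every function $H$ bounded on $|x|\leq 1$. The two choices
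\[  H(x)=\frac{y^2(1+y)x-2y}{(1-y)(1-yx)^2}, \qquad
    H(x)=\frac{1-q^2y^3x}{1-qy^2x} \]
give, term by term,
\begin{align*}
  f(y)&=\frac{1+2y}{1-y}\,g(y)+qy^3f(qy), \\
  g(y)&=(1-3qy^2+qy^3+q^2y^3)f(qy)+q^2y^3g(qy).
\end{align*}
With $\psi=(\psi_1,\psi_2)^T$ the second relation reads
$g(y)=(1-3qy^2+qy^3)\psi_1(qy)+qy^2\psi_2(qy)$. Inserting this in the first relation and in
$\psi_2=y(f+g)$ proves the lemma.
\ \framebox{}
\bigskip

At the points $y=q^N$ we obtain linear forms in $1$ and $h$. The argument
for their denominators is the usual one, see \cite[\S 3]{wva} and \cite{Z1}.

\begin{lemma}  \label{lm:forms}
For $N\geq 1$ we have $\psi(q^N)=h\,u_N+v_N$ with $u_N\in\mathcal{R}^2$ and
$d_{N-1}(p)v_N\in\mathcal{R}^2$. The first component of $u_N$ is
$(-1)^{N-1}p^{N(3N-1)/2}P_{N-1}(p^N|q)$. Both $u_N$ and $v_N$ satisfy
\begin{equation}  \label{eq:rec}
   (1-q^N)\,w_N=M(q^N)\,w_{N+1}, \qquad N\geq 1,
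\end{equation}
with $u_1=(p,2p-p^2)^T$ and $v_1=(0,p)^T$. In particular
$\det(u_N,v_N)=p^{3N^2-N}$.
\end{lemma}
\textbf{Proof:}
We have $f(q^N)=\sum_{t\geq 0}R(q^t)$, where
\[  R(x)=\frac{x^N(qx;q)_{N-1}}{(q^Nx;q)_N}
     =\sum_{k=0}^{N-1}c_k\frac{q^{N+k}x}{1-q^{N+k}x}+\sum_{k=1}^{N-1}c_k'x^k \]
and
\[  c_k=(-1)^{N-1-k}\,p^{N(3N-1)/2+k(k+1)/2}\qbinom{N-1}{k}_p\qbinom{N-1+k}{k}_p . \]
The Taylor coefficients of $R$ and the $c_k$ lie in $\mathcal{R}$, hence so do the $c_k'$.
Because $R(q^t)=0$ for $-N<t<0$, we may start the summation at $t=1-N$. This gives
\[  f(q^N)=\sum_{k=0}^{N-1}c_k\left(h-\sum_{i=1}^k\frac{q^i}{1-q^i}\right)
     +\sum_{k=1}^{N-1}c_k'\,\frac{q^{k(1-N)}}{1-q^k}, \]
which has the required form. For $g(q^N)$ the rational function is
$(1-q^N)x^N(qx;q)_N/(q^{N+1}x;q)_N$ and the summation can start at $t=-N$.
Up to signs and powers of $p$, the coefficients at its poles are
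$(1-p^N)^2\qbinom{N-1}{k}_p\qbinom{N+k}{k}_p$ for $0\leq k<N$. Its polynomial part has degree $N$
and is divisible by $1-q^N$. So again $d_{N-1}(p)$ is a denominator.

For $N=1$ one finds $f(q)=ph$ and $g(q)=p^2-p^3(1-q)^2h$, which gives $u_1$ and $v_1$.
Since $h_2(1)$ is irrational, $h$ does not belong to $\mathbb{Q}(q)$. Hence
Lemma \ref{lm:system} implies (\ref{eq:rec}) for $u_N$ and $v_N$ separately.
The determinant follows from (\ref{eq:rec}) and (\ref{eq:M}).
\ \framebox{}
\bigskip

We need to know how these rational functions behave at roots of unity and at $p=0$.

\begin{lemma}  \label{lm:roots}
Let $\zeta$ be a primitive $d$th root of unity. For every residue class $c$ modulo $d$
there is a line $\ell_c\subset\mathbb{C}^2$ which contains the values at $q=\zeta$
of $u_N$ and of $\Phi_d(p)v_N$ for all $N\equiv c\pmod d$.
\end{lemma}
\textbf{Proof:}
Both sequences are regular at $q=\zeta$. Let $w_N$ be the values of either one there.
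Then $M(1)w_1=0$, and (\ref{eq:rec}) shows that $M(1)w_{N+1}=0$ whenever $d$ divides $N$.
By (\ref{eq:M}) the matrix $M(1)$ has rank one and $M(\zeta^c)$ is invertible for $0<c<d$.
So we can take $\ell_1=\ker M(1)$ and $\ell_{c+1}=M(\zeta^c)^{-1}\ell_c$ for $0<c<d$.
\ \framebox{}

\begin{lemma}  \label{lm:inf}
For $w=u$ and $w=v$ there is a vector $\Psi_w(\eta)$ with entries in $\mathbb{Z}[[p,\eta]]$
such that, as formal series in $p$,
\[   w_N=(-1)^Np^{N(3N-1)/2}\,\Psi_w(p^N), \qquad N\geq 1. \]
\end{lemma}
\textbf{Proof:}
Put $\widehat{w}_N=(-1)^Nq^{N(3N-1)/2}w_N$ and $G(\eta)=\widehat{M}(\eta)/(1-\eta)$.
By (\ref{eq:Minf}) the recurrence becomes $\widehat{w}_N=G(p^N)\widehat{w}_{N+1}$.
Since $G(0)=I$, the product $U(\eta)=G(\eta)G(p\eta)G(p^2\eta)\cdots$ converges in
the matrices over $\mathbb{Z}[[p,\eta]]$, and $U(p)$ is invertible over $\mathbb{Z}[[p]]$.
We have $U(p^N)=G(p^N)U(p^{N+1})$ and $\widehat{w}_1\in\mathbb{Z}[p]^2$, so that
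$\Psi_w(\eta)=U(\eta)U(p)^{-1}\widehat{w}_1$ has the required properties.
\ \framebox{}
\bigskip

Finally we introduce the function to which the second Pad\'e approximation is applied. Put
\[  \phi(y)=(y;q)_\infty\,\psi(y)=\begin{pmatrix}\phi_1(y)\\ \phi_2(y)\end{pmatrix},
   \qquad Z(y)=\frac{\phi_2(y)}{\phi_1(y)}=\sum_{k=0}^\infty z_ky^k. \]
Observe that $\phi_1(0)=(q;q)_\infty\neq 0$ and $\phi(y)=M(y)\phi(qy)$.
We write $[y^k]F$ for the coefficient of $y^k$ in $F$, and $\ord$ for the order of a
Laurent series in $p$ at $p=0$.

\begin{lemma}  \label{lm:Z}
We have $z_k\in\mathcal{R}$ and $\ord z_k\geq -k^2/12-k$. For fixed $q$ the function $\phi$
is entire and
\begin{equation}  \label{eq:phik}
   \|[y^k]\phi\|\leq |p|^{-k^2/8+\mathcal{O}(k+1)}.
\end{equation}
\end{lemma}
\textbf{Proof:}
Let $M_l(y)=M(y)M(qy)\cdots M(q^{l-1}y)$, with $M_0=I$, and let $(a_l,b_l)^T$ be its first column.
Then $a_l(0)=1$ and
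\[  \det M_l(y)=q^{3l^2-l}y^{6l}(y;q)_l^2. \]
From $\phi(y)=M_l(y)\phi(q^ly)$ we get $a_l\phi_2-b_l\phi_1=\det M_l(y)\,\phi_2(q^ly)$,
so that $Z-b_l/a_l=\mathcal{O}(y^{6l})$. Hence, as formal series in $y$,
\[  Z=\sum_{l=0}^\infty\left(\frac{b_{l+1}}{a_{l+1}}-\frac{b_l}{a_l}\right)
     =\sum_{l=0}^\infty\frac{\det M_l(y)\;b_1(q^ly)}{a_l(y)\,a_{l+1}(y)} . \]
For $0\leq i\leq l$ the entries of $M(q^iy)$ are polynomials in $Y=q^{l+1}y$ with coefficients in
$\mathbb{Z}[p]$. The $l$th term is therefore $q^{3l^2-l}y^{6l}$ times an element of
$\mathbb{Z}[p][[Y]]$. Its contribution to $z_k$ lies in $q^e\,\mathbb{Z}[p]$ with
\[  e=3l^2-l+(l+1)(k-6l)\leq lk-3l^2+k\leq k^2/12+k. \]

The functional equation continues $\phi$ to the whole plane. Since $M$ has degree $4$,
iterating it gives $\|\phi(y)\|\leq|p|^{2\rho^2+\mathcal{O}(\rho+1)}$ on the circle $|y|=|p|^\rho$,
$\rho\geq 0$. Cauchy's inequality with $\rho=k/4$ gives (\ref{eq:phik}).
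\ \framebox{}

\section{A determinant}

Let $n$ be a large integer and put
\[  m=110n,\qquad J=12n,\qquad K=10n,\qquad D=66n, \]
so that $m+J+K=2D$. Let $\mathcal{J}=\{1,2,\ldots,J\}$, and let $\mathcal{N}$ be a
subset with $K$ elements of
\[  \mathcal{N}_0=\{245n+1,\ldots,255n+5\}. \]
With an indeterminate $X$ we define
\[  \omega_\nu=u_\nu\quad(\nu\in\mathcal{J}),\qquad
    \omega_\nu=Xu_\nu+v_\nu\quad(\nu\in\mathcal{N}_0). \]
For a row vector $V=(A,B)$ of polynomials in $y$ consider the linear forms
\[  T_k(V)=[y^k](A+BZ),\qquad L_\nu(V)=V(q^\nu)\,\omega_\nu . \]
Restrict them to polynomials $A,B$ of degree less than $D$, with the $2D$ coefficients of $A$ and $B$
as coordinates. We denote by $\Delta_{\mathcal{N}}(X)$ the determinant whose rows are the forms
\[  T_k\quad(0\leq k<m),\qquad L_\nu\quad(\nu\in\mathcal{J}\cup\mathcal{N}). \]
It is a polynomial in $X$ of degree at most $K$ with coefficients in $\mathbb{Q}(p)$.

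When $p$ is an integer with $|p|\geq 2$, logarithms are taken to the base $|p|$.
Implied constants may depend on $p$, but not on $n$, $\mathcal{N}$ or the value of $X$.
We put $x_+=\max(x,0)$, and for a finite set $S$ of positive integers
\[  \mathcal{V}(S)=\sum_{\nu,\nu'\in S,\ \nu<\nu'}\nu . \]

\begin{lemma}  \label{lm:nonzero}
Suppose $p$ is an integer with $|p|\geq 2$. For every real $x$ the set $\mathcal{N}$ can be chosen
so that $\Delta_{\mathcal{N}}(x)\neq 0$.
\end{lemma}
\textbf{Proof:}
Put $X=x$. By Lemma \ref{lm:forms} none of the vectors $\omega_\nu$ is zero.
For a nonzero $V\in\mathbb{R}[y]^2$ let $W(y)$ be the determinant with rows $V(y)M(y)$ and $V(qy)$.

We first show that $W$ is not identically zero. Suppose it is. We may assume that the two
components of $V$ are coprime, and then $V(y)M(y)=\lambda(y)V(qy)$ with a polynomial $\lambda$.
By (\ref{eq:Minf}) the degree of $\lambda$ is $4$. Complete $V$ to a polynomial matrix $C(y)$ with
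first row $V$ and determinant $1$. Then $C(y)M(y)C(qy)^{-1}$ is triangular, with polynomials
$\lambda,\lambda'$ on the diagonal. By (\ref{eq:M})
\[  \lambda\lambda'=q^2y^6(1-y)^2,\qquad \lambda(0)+\lambda'(0)=1. \]
The first relation shows that $\lambda'$ also has degree $4$. The two together show that one of
$\lambda,\lambda'$ divides $(1-y)^2$, a contradiction.

Call $V$ admissible if $T_k(V)=0$ for $k<m$ and $L_\nu(V)=0$ for $\nu\in\mathcal{J}$.
Suppose $V\neq 0$ is admissible, has degree $e$, and in addition satisfies $L_\nu(V)=0$ for $s\geq 0$
consecutive $\nu\in\mathcal{N}_0$. Both rows of $W$, applied to $\phi(qy)$, give $\mathcal{O}(y^m)$.
Since $\phi(0)\neq 0$, it follows that $y^m$ divides $W$. If $L_\nu(V)=L_{\nu+1}(V)=0$, with both indices in
$\mathcal{J}$ or both in $\mathcal{N}_0$, then by (\ref{eq:rec}) both rows of $W(q^\nu)$ annihilate
$\omega_{\nu+1}$, so that $W(q^\nu)=0$. As $\deg W\leq 2e+4$, counting zeros gives
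\begin{equation}  \label{eq:zero}
    m+J+s\leq 2e+6 .
\end{equation}

Let $E_e$ be the space of admissible $V$ of degree less than $e$. The admissible $V$ form a module over
$\mathbb{R}[y]$, so the subspace of $\mathbb{R}^2$ formed by the coefficients of $y^{e-1}$ in $E_e$
increases with $e$. For large $e$ we have $\dim E_e=2e-m-J$, by Hermite interpolation. Therefore
\[  \dim E_e=(e-e_1)_++(e-e_2)_+,\qquad e_1\leq e_2,\quad e_1+e_2=m+J, \]
where $e_1$ is the least degree of a nonzero admissible $V$. By (\ref{eq:zero}) with $s=0$ we have
$e_2\leq 61n+3\leq D$, and hence $\dim E_D=K$. By (\ref{eq:zero}) with $s=K+5$, the forms $L_\nu$
with $\nu\in\mathcal{N}_0$ have no common nonzero zero in $E_D$. So $K$ of them are independent
on $E_D$, and we let $\mathcal{N}$ consist of their indices.
\ \framebox{}
\bigskip

Next we determine a denominator. Let
\[  \Omega(p)=\prod_{\nu\in\mathcal{N}}d_{\nu-1}(p)\Big/
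     \prod_{\nu\in\mathcal{N}}\prod_{j\in\mathcal{J}}(p^{\nu-j}-1). \]
For an integer $p$ with $|p|\geq 2$ one has $\log|d_N(p)|=3N^2/\pi^2+\mathcal{O}(N\log N)$.
This is shown in the proof of \cite[Lemma 2]{wva} for positive $p$. For either sign it follows from
$\log|\Phi_k(p)|=\varphi(k)+\mathcal{O}(1)$ and Mertens' estimate for $\sum_{k\leq N}\varphi(k)$.
Since $255^3-245^3=1875250$ and $10\cdot 12\cdot(250-6)=29280$, we obtain
\begin{equation}  \label{eq:Omega}
  \log|\Omega(p)|=\left(\frac{1875250}{\pi^2}-29280\right)n^3+\mathcal{O}(n^2\log n).
\end{equation}

\begin{lemma}  \label{lm:integer}
There is an integer $\kappa\geq\left(762955+\frac59\right)n^3-\mathcal{O}(n^2)$ such that
\[   p^{-\kappa}\,\Omega(p)\,\Delta_{\mathcal{N}}(X)\in\mathbb{Z}[p,X]. \]
\end{lemma}
\textbf{Proof:}
Here $p$ is an indeterminate. We use repeatedly that, if $F(y)$ is a row vector of polynomials
or power series, then the maximal minors of the matrix with rows $F(y_1),\ldots,F(y_s)$ are
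divisible by $\prod_{i<j}(y_i-y_j)$.

Multiply the row $L_\nu$ by $d_{\nu-1}(p)$ for each $\nu\in\mathcal{N}$. By Lemmas \ref{lm:forms}
and \ref{lm:Z} all entries of the new determinant $\Delta^*$ lie in $\mathcal{R}[X]$.
Let $\zeta$ be a primitive $d$th root of unity, and consider a residue class $c$ modulo $d$ which
contains $\alpha\geq 1$ elements of $\mathcal{J}$ and $\beta\geq 1$ elements of $\mathcal{N}$.
Each of the latter exceeds $d$, so that $\Phi_d(p)$ divides the corresponding $d_{\nu-1}(p)$.
By Lemma \ref{lm:roots} each of the $\alpha+\beta$ rows in this class has the form
\[  V\mapsto \gamma_\nu\,V(q^\nu)\,\mathbf{e}+(q-\zeta)\,\gamma_\nu'\,V(q^\nu)\,\mathbf{e}', \]
where $\mathbf{e}$ spans $\ell_c$, $\mathbf{e}'$ is a fixed vector outside $\ell_c$, and
$\gamma_\nu,\gamma_\nu'$ are regular at $q=\zeta$.
The points $q^\nu$ of the class all coincide at $q=\zeta$.
Expand the maximal minors of these rows by multilinearity. A term which takes the first summand in $s$ rows
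and the second in $s'$ rows, $s+s'=\alpha+\beta$, vanishes at $\zeta$ to order at least
\[  \binom{s}{2}+\binom{s'}{2}+s'
    =\frac{(\alpha+\beta)^2+(s-s'-1)^2-1}{4}\geq\alpha\beta-\frac14, \]
hence to order at least $\alpha\beta$. By Laplace expansion these orders add up over the classes.
Thus $\Delta^*$ vanishes at $\zeta$ to an order which is at least the number of pairs
$(j,\nu)\in\mathcal{J}\times\mathcal{N}$ with $d\mid\nu-j$. This holds for all $d$ and $\zeta$,
so the monic polynomial $\prod_{\nu,j}(p^{\nu-j}-1)$ divides $\Delta^*$. Therefore
$\Omega\,\Delta_{\mathcal{N}}\in\mathcal{R}[X]$.

Since $\Omega(0)=\pm1$, it remains to bound $\ord\Delta_{\mathcal{N}}$ from below.
We use Laplace expansion along the three blocks of rows. By Lemma \ref{lm:inf}
\[  L_\nu(V)=\pm p^{\nu(3\nu-1)/2-(D-1)\nu}\,V^*(p^\nu)\,\Psi(p^\nu),\qquad
    V^*(\eta)=\eta^{D-1}V(1/\eta), \]
where $\Psi=\Psi_u$ for all $\nu\in\mathcal{J}$ and $\Psi=X\Psi_u+\Psi_v$ for all $\nu\in\mathcal{N}$.
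So, for $S=\mathcal{J}$ and for $S=\mathcal{N}$, the maximal minors of the rows $L_\nu$,
$\nu\in S$, have order at least
\[  \sum_{\nu\in S}\left(\tfrac32\nu^2-D\nu\right)+\mathcal{V}(S). \]
The entries of the row $T_k$ are $0$ or $1$ in the columns belonging to $A$. In the column belonging to $[y^i]B$
the entry is $z_{k-i}$ if $k\geq i$ and $0$ otherwise. By convexity
\[  (k-i)_+^2\leq\tfrac12(2k-m)_+^2+\tfrac12(m-2i)_+^2 . \]
Hence by Lemma \ref{lm:Z} the maximal minors of the rows $T_k$ have order at least
\[  -\frac1{24}\sum_{k=0}^{m-1}(2k-m)_+^2-\frac1{24}\sum_{i\geq 0}(m-2i)_+^2-\mathcal{O}(n^2)
    =-\frac{m^3}{72}-\mathcal{O}(n^2). \]
Replacing sums by integrals changes the total by $\mathcal{O}(n^2)$. The coefficient of $n^3$
in the resulting lower bound is
\begin{multline*}
  \int_0^{12}\left(\tfrac32x^2-66x+(12-x)x\right)dx
  +\int_{245}^{255}\left(\tfrac32x^2-66x+(255-x)x\right)dx-\frac{110^3}{72} \\
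  =-3600+\left(785041+\tfrac23\right)-\left(18486+\tfrac19\right)=762955+\tfrac59 .
\end{multline*}
This proves the lemma.
\ \framebox{}
\bigskip

The last step is to show that the determinant is small near $h_p(1)$.

\begin{lemma}  \label{lm:small}
Suppose $p$ is an integer with $|p|\geq 2$ and $|x-h_p(1)|\leq|p|^{-217650\,n^2}$. Then
\[  \log|\Delta_{\mathcal{N}}(x)|\leq-\left(281885+\tfrac13\right)n^3+\mathcal{O}(n^2). \]
\end{lemma}
\textbf{Proof:}
Put $T=217650\,n^2$. By (\ref{eq:rec}) and (\ref{eq:M}) we have
$\log\|u_\nu\|\leq 3\nu^2+\mathcal{O}(\nu)$. The numbers $\phi_1(q^\nu)$, $\nu\geq 1$, are bounded away
from zero. Indeed, they tend to $(q;q)_\infty$, and none of them vanishes by Lemma \ref{lm:forms},
because $h$ is irrational \cite{bor2} and $P_{\nu-1}(p^\nu|q)\equiv 1\pmod p$. For $\nu\in\mathcal{N}$
we have
\[  \omega_\nu=\phi(q^\nu)/(q^\nu;q)_\infty+(x-h)u_\nu \]
and $3\nu^2<T$. We can therefore write $\omega_\nu=\alpha_\nu\phi(q^\nu)+\beta_\nu(0,1)^T$ with
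$\log|\alpha_\nu|\leq\sigma_\nu+\mathcal{O}(n)$ and $\log|\beta_\nu|\leq\tau_\nu+\mathcal{O}(n)$, where
\[  \sigma_\nu=\tau_\nu=3\nu^2\quad(\nu\in\mathcal{J}),\qquad
    \sigma_\nu=0,\quad\tau_\nu=3\nu^2-T\quad(\nu\in\mathcal{N}). \]
For $V=(A,B)$ let $F=V\phi=\phi_1\cdot(A+BZ)$, and regard $F_k=[y^k]F$ and $B_i=[y^i]B$ as linear forms
in $V$. Replacing the rows $T_k$ by $F_k$ for $0\leq k<m$ multiplies the determinant by
$\phi_1(0)^m$. Moreover $L_\nu=\alpha_\nu F(q^\nu)+\beta_\nu B(q^\nu)$.

Expand the determinant by multilinearity. Let $S\subset\mathcal{J}\cup\mathcal{N}$ be the set of $\nu$ for which
the first summand of $L_\nu$ is chosen, let $S'$ be its complement, and put
\[  s=|S|,\qquad s'=|S'|,\qquad Q=m+s-s'\geq 88n . \]
Modulo the first $m$ rows we have $F(q^\nu)=\sum_{k\geq m}F_kq^{\nu k}$.
By the Cauchy--Binet formula the coefficient of $\prod_S\alpha_\nu\prod_{S'}\beta_\nu$ is a sum,
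over $m\leq k_1<\cdots<k_s$ and $0\leq i_1<\cdots<i_{s'}<D$, of the terms
\begin{equation}  \label{eq:term}
  \pm\det\left(q^{\nu k_l}\right)_{\nu\in S,\,l}\,
  \det\left(q^{\nu i_l}\right)_{\nu\in S',\,l}\,
  \det\left(F_0,\ldots,F_{m-1},F_{k_1},\ldots,F_{k_s},B_{i_1},\ldots,B_{i_{s'}}\right).
\end{equation}
Let $\delta=\sum_l(k_l-m-l+1)$ and $\delta'=\sum_l(i_l-l+1)$. By the rearrangement inequality the first two
factors have absolute values at most
\[  s!\,|q|^{m\sum_S\nu+\mathcal{V}(S)+\delta}\quad\text{and}\quad s'!\,|q|^{\mathcal{V}(S')+\delta'} . \]
The sums of $|q|^\delta$ and of $|q|^{\delta'}$ over the index sets are at most $1/(|q|;|q|)_\infty$,
the generating function of partitions.

To estimate the third factor put $a(k)=(k-s')_+^2/16$ and $b(i)=(i-s')_+^2/8$. For $k\geq i$ we have
$(k-s')_+\leq(k-i)+(i-s')_+$, and hence
\[  -(k-i)^2/8\leq-a(k)+b(i). \]
By (\ref{eq:phik}) the entries of the row $F_k$ in the two columns belonging to $y^i$ are at most
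$|p|^{-a(k)+b(i)+\mathcal{O}(k+1)}$ in absolute value. The entries of the rows $B_{i_l}$ are $0$ or $1$,
and $b(i)\geq 0$. Since $a$ is nondecreasing and grows quadratically beyond $s'=\mathcal{O}(n)$, we have
\[  -a(k_l)+\mathcal{O}(k_l+1)\leq-a(m+l-1)+\mathcal{O}(n) \]
uniformly in $k_l$. Using $D-s'=Q/2$, the logarithm of the third factor in (\ref{eq:term}) is thus at most
\[  -\sum_{k=0}^{m+s-1}a(k)+2\sum_{i=0}^{D-1}b(i)+\mathcal{O}(n^2)
    =-\frac{Q^3}{48}+\frac{Q^3}{96}+\mathcal{O}(n^2). \]
The factorials and the number of sets $S$ contribute only $\mathcal{O}(n\log n)$ to the logarithm. Therefore
$\log|\Delta_{\mathcal{N}}(x)|\leq\max_S\mathcal{E}(S)+\mathcal{O}(n^2)$, where
\[  \mathcal{E}(S)=\sum_{\nu\in S}(\sigma_\nu-m\nu)+\sum_{\nu\in S'}\tau_\nu
     -\mathcal{V}(S)-\mathcal{V}(S')-\frac{Q^3}{96}. \]

We claim that, up to $\mathcal{O}(n^2)$, the maximum is attained at
$S_0=\{\nu\in\mathcal{N}:\nu\leq 251n\}$. If $(x_\nu)$ is the indicator vector of $S$, then
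$\mathcal{E}(S)$ differs by $\mathcal{O}(n^2)$ from
\begin{multline*}
  \sum_\nu\left[(\sigma_\nu-m\nu)x_\nu+\tau_\nu(1-x_\nu)\right]
  -\frac1{96}\Bigl(m-J-K+2\sum_\nu x_\nu\Bigr)^3 \\
  -\frac12\sum_{\nu,\nu'}\min(\nu,\nu')\left[x_\nu x_{\nu'}+(1-x_\nu)(1-x_{\nu'})\right].
\end{multline*}
This function is concave on the cube $0\leq x_\nu\leq 1$, because the kernel $\min(\nu,\nu')$ is positive
semidefinite and $m>J+K$. At the indicator vector of $S_0$ we have $Q=Q_0=100n+\mathcal{O}(1)$, and
the partial derivative with respect to $x_\nu$ is $\sigma_\nu-\tau_\nu-\Gamma(\nu)$, where
\[  \Gamma(\nu)=m\nu+\sum_{\nu'\in S_0}\min(\nu,\nu')-\sum_{\nu'\in S_0'}\min(\nu,\nu')+\frac{Q_0^2}{16}. \]
The function $\Gamma$ is positive and increasing, again because $m>J+K$.
So the derivative is negative for $\nu\in\mathcal{J}$.
For $\nu\in\mathcal{N}$ it equals $T-3\nu^2-\Gamma(\nu)$, which decreases with $\nu$.
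This expression is $\mathcal{O}(n)$ at $\nu=251n$, since
\[  \Gamma(251n)=(27610+1488-1076+625)\,n^2+\mathcal{O}(n)=28647\,n^2+\mathcal{O}(n) \]
and $3\cdot 251^2+28647=217650$. Up to $\mathcal{O}(n)$ the derivative is therefore nonnegative on $S_0$
and nonpositive on $S_0'$. A concave function lies below its tangent plane, so the claim follows.

Finally, $\mathcal{E}(S_0)$ equals, up to $\mathcal{O}(n^2)$, the product of $n^3$ and
\begin{multline*}
  \int_0^{12}\left(3x^2-(16-x)x\right)dx
  -\int_{245}^{251}\left(110x+(251-x)x\right)dx \\
  +\int_{251}^{255}\left(3x^2-217650-(255-x)x\right)dx-\frac{100^3}{96}.
\end{multline*}
This number is
\[  1152-168126-\left(104494+\tfrac23\right)-\left(10416+\tfrac23\right)
    =-\left(281885+\tfrac13\right), \]
which proves the lemma.
\ \framebox{}

\section{The $q$-harmonic series}

We can now combine the three properties of the determinant.

\begin{theorem}  \label{thm1}
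Suppose $p$ is an integer with $|p|\geq 2$. Then the measure of irrationality of $h_p(1)$ satisfies
\[  r(h_p(1))\leq r_0=\frac{9794250\,\pi^2}{4833544\,\pi^2-8438625}=2.46177\ldots \]
\end{theorem}
\textbf{Proof:}
Let $a$ and $b\geq 1$ be integers for which $|h_p(1)-a/b|$ is small. It is not zero, since $h_p(1)$ is
irrational. Define $n$ by
\begin{equation}  \label{eq:n}
   |p|^{-217650\,(n+1)^2}<\left|h_p(1)-\frac ab\right|\leq|p|^{-217650\,n^2}.
\end{equation}
By Lemma \ref{lm:nonzero} we can choose $\mathcal{N}$ with $\Delta_{\mathcal{N}}(a/b)\neq 0$.
By Lemma \ref{lm:integer}
\[   b^K\,p^{-\kappa}\,\Omega(p)\,\Delta_{\mathcal{N}}(a/b) \]
is then a nonzero integer, so its absolute value is at least $1$. Taking logarithms and using
(\ref{eq:Omega}) and Lemma \ref{lm:small}, we find
\[   10n\log b\geq\Lambda n^3-\mathcal{O}(n^2\log n), \]
where
\begin{align*}
  \Lambda&=\left(762955+\tfrac59\right)+\left(281885+\tfrac13\right)+29280-\frac{1875250}{\pi^2} \\
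  &=\frac{9667088}{9}-\frac{1875250}{\pi^2}=884118.33\ldots
\end{align*}
Observe that $2176500/\Lambda=r_0$. Hence for every $\epsilon>0$ and all sufficiently large $n$ we have
$217650\,(n+1)^2\leq(r_0+\epsilon)\log b$, and (\ref{eq:n}) gives
\[   \left|h_p(1)-\frac ab\right|>\frac{1}{b^{\,r_0+\epsilon}} . \]
Along an infinite sequence of solutions of the opposite inequality $n$ would tend to infinity,
so there are only finitely many such solutions.
\ \framebox{}

\bigskip
This improves the upper bounds $2.50828\ldots$ (\cite{BV} and \cite{wva}),
$2.49846\ldots$ (\cite{Z1}) and $2.46497\ldots$ (\cite{Z3}).

\section{Concluding remarks}

The natural goal is $r(h_p(1))=2$, and Theorem \ref{thm1} falls well short of it.
The following comments describe the obstacle we met. They are not a proof that the method cannot be improved.

Without the denominators $d_N(p)$, the little $q$-Legendre approximants would give exactly the
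value $2$. Taking $m$ large makes these denominators less important relative to the order of
approximation. However, the rows $T_k$ cost $m^3/72$ in Lemma \ref{lm:integer} and return only about
$m^3/96$ in Lemma \ref{lm:small}. The difference is shared among the $K$ rows which contain $X$.
If $K$ is increased in turn, then most of these rows belong to approximants whose accuracy no
longer matches that of $a/b$. Our parameters are a compromise between the two losses. They were found
by a rough search, and nearby choices change the bound only slightly.
The interpolation determinants which recently gave $r(\pi)=2$ \cite{OA} use all the
multiples of a period of the exponential function as interpolation points, and we have not found
a substitute for these points in the case of $h_p(1)$.

\begin{thebibliography}{99}
\bibitem{WZ} T. Amdeberhan, D. Zeilberger,
\textit{$q$-Ap\'ery irrationality proofs by $q$-WZ pairs},
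Adv. Appl. Math. \textbf{20} (1998), 275--283.
\bibitem{Be} J.-P. B\'ezivin,
\textit{Sur les propri\'et\'es arithm\'etiques d'une fonction enti\`ere},
Math. Nachr. \textbf{190} (1998), 31--42.
\bibitem{bor1} P. B. Borwein,
\textit{On the irrationality of $\sum 1/(q^n+r)$},
J. Number Theory \textbf{37} (1991), 253--259.
\bibitem{bor2} P. B. Borwein,
\textit{On the irrationality of certain series},
Math. Proc. Cambridge Philos. Soc. \textbf{112} (1992), 141--146.
\bibitem{BV} P. Bundschuh, K. V\"a\"an\"anen,
\textit{Arithmetical investigations of a certain infinite product},
Compositio Math. \textbf{91} (1994), 175--199.
\bibitem{erdos} P. Erd\H{o}s,
\textit{On arithmetical properties of Lambert series},
J. Indian Math. Soc. \textbf{12} (1948), 63--66.
\bibitem{GR} G. Gasper, M. Rahman,
\textit{Basic Hypergeometric Series}, Cambridge University Press, 1990.
\bibitem{KY} J. Koizumi, A. Yokoi,
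\textit{Ap\'ery-type approximations and irrationality measures for certain $q$-series},
arXiv:2608.26918.
\bibitem{KRVZ} C. Krattenthaler, I. Rochev, K. V\"a\"an\"anen, W. Zudilin,
\textit{On the non-quadraticity of values of the $q$-exponential function and related $q$-series},
Acta Arith. \textbf{136} (2009), 243--269.
\bibitem{La} M. Laurent,
\textit{Sur quelques r\'esultats r\'ecents de transcendance},
Ast\'erisque \textbf{198--200} (1991), 209--230.
\bibitem{MVZ} T. Matala-aho, K. V\"a\"an\"anen, W. Zudilin,
\textit{New irrationality measures for $q$-logarithms},
Math. Comp. \textbf{75} (2006), 879--889.
\bibitem{OA} OpenAI,
\textit{The irrationality exponent of $\pi$ is $2$}, preprint, 2026, github.com/openai/math.
\bibitem{Sh} A. B. Shidlovskii,
\textit{Transcendental Numbers}, de Gruyter, Berlin, 1989.
\bibitem{wva} W. Van Assche,
\textit{Little $q$-Legendre polynomials and irrationality of certain Lambert series},
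Ramanujan J. \textbf{5} (2001), 295--310; arXiv:math/0101187.
\bibitem{Z1} W. Zudilin,
\textit{Remarks on irrationality of $q$-harmonic series},
Manuscripta Math. \textbf{107} (2002), 463--477.
\bibitem{Z2} W. Zudilin,
\textit{Diophantine problems for $q$-zeta values},
Math. Notes \textbf{72} (2002), 858--862; arXiv:math/0206179.
\bibitem{Z3} W. Zudilin,
\textit{Heine's basic transform and a permutation group for $q$-harmonic series},
Acta Arith. \textbf{111} (2004), 153--164.
\bibitem{Z4} W. Zudilin,
\textit{On the irrationality of generalized $q$-logarithm},
Res. Number Theory \textbf{2} (2016), Art.~15; arXiv:1601.02688.
\end{thebibliography}

\end{document}
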